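\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\na}{\mathfrak{n}^{-,a}}
\newcommand{\tf}{\tilde f}

\title[Degenerate flag varieties and Schubert varieties via minors]
{Degenerate flag varieties and Schubert varieties:\\ an elementary proof via minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cerulli Irelli, Lanini and Littelmann proved that the PBW graded Weyl modules of
type ${\tt A}$ and ${\tt C}$ are Demazure modules, over $\ZZ$ and over any field.
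We give a short proof which treats both types at once. It rests on one
unitriangular matrix, indexed by Gelfand--Tsetlin patterns and obtained from
products of minors. The same minors compute the sections of the line bundle on the
degenerate flag variety.
\end{abstract}
\maketitle

\section*{Introduction}
The PBW filtration turns a highest weight module $V(\lambda)$ into a graded module
$V^a(\lambda)$ over a commutative algebra. To this module Feigin \cite{F} attached a
projective variety, the degenerate flag variety $\mathcal F^a(\lambda)$. In types
${\tt A}$ and ${\tt C}$ it is a Schubert variety \cite{CL}. Cerulli Irelli, Lanini and
Littelmann \cite{CLL} explained this by proving that $V^a(\lambda)$ is a Demazure
module for a larger group of the same type, even over $\ZZ$. The purpose of this note
is to give an elementary proof of their theorem.

Let $(G,\tilde G)$ be $(SL_n,SL_{2n})$, or $(Sp_n,Sp_{2n})$ with $n=2m$. A tilde marks
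objects belonging to $\tilde G$. Placing the strictly lower triangular part
$\mathfrak n^-$ of $\operatorname{Lie}G$ in the upper right $n\times n$ block, with a
change of signs in type ${\tt C}$, gives a commutative subalgebra $\na$ of the Borel
subalgebra $\tilde{\mathfrak b}$. Its hyperalgebra $S^\bullet(\na)$ acts both on
$V^a(\lambda)$ and on all Demazure modules for $\tilde G$. Define a map $\Psi$ on
weights and an element $\tau$ of the Weyl group of $\tilde G$ by
\begin{equation}\label{psitau}
\Psi\Big(\sum_k a_k\omega_k\Big)=\sum_k a_k\tilde\omega_{2k},\qquad
\tau(2i-1)=i,\quad \tau(2i)=n+i\quad(1\le i\le n).
\end{equation}

\begin{theorem*}[\cite{CLL}]
Let $K$ be $\ZZ$ or a field, and let $\lambda$ be a dominant weight for $G$.
\begin{itemize}
\item[{\it i)}] The $S^\bullet_K(\na)$-modules $V_K^a(\lambda)$ and
$\tilde V_K(\Psi(\lambda))_\tau$ are isomorphic.
\item[{\it ii)}] This isomorphism identifies $\mathcal F^a_K(\lambda)$ with the Schubert
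scheme $X_K(\tau)\subseteq\PP(\tilde V_K(\Psi(\lambda))_\tau)$, and it induces an
isomorphism of $S^\bullet_K(\na)$-modules
$$H^0(X_K(\tau),\mathcal L_{\Psi(\lambda)})\simeq V_K^a(\lambda)^*.$$
\end{itemize}
\end{theorem*}

In \cite{CLL} the weight is written $\Psi(\lambda^*)$, where $\lambda^*=-w_0\lambda$.
This makes no difference in type ${\tt C}$. In type ${\tt A}$ the two formulations
differ by the diagram automorphism, and Remark~\ref{dual} deduces theirs from the one
above.

It is easy to map $V^a(\lambda)$ onto the Demazure module, and the difficulty is
injectivity. In \cite{CLL} this is derived from the Joseph--Mathieu--Polo presentation
of Demazure modules, through a comparison of the orbits of $B\times B$ and of its
diagonal. The symplectic case needs a separate analysis, and standard monomial theory
or Frobenius splitting is used as well. The extension to other degenerations in
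\cite{EFFS} follows the same strategy. One can also extract injectivity from the
integral monomial bases of \cite{FFL3}, whose construction rests on a straightening
law for each of the two types.

We need no relations in either module. The coordinates of a generic point of the
Schubert cell are products of minors of one matrix. Give its entry in row $j$ and
column $i$ the weight $(j-i)^2$. Then each Gelfand--Tsetlin pattern selects a
coordinate, and different patterns give different leading monomials. Hence the Demazure
module is at least as large as $V(\lambda)$. The leading coefficients are $\pm1$, so the
argument works over $\ZZ$. Apart from basic facts on Chevalley groups, the only result
quoted for {\it i)} is that the patterns count $\dim V_\CC(\lambda)$. For {\it ii)} we
add Serre's vanishing theorem.

The tools have a history. The subalgebra $\na$, the data \eqref{psitau} and the
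surjection come from \cite{CLL}. The passage from patterns to exponents is Stanley's
transfer map \cite{S}, in the marked form of Ardila, Bliem and Salazar \cite{ABS}.
Weights on roots that single out one monomial of a Pl\"ucker coordinate occur in
\cite{FFFM,BF}, and leading terms of minors of symmetric matrices in \cite{Co}. The link
between leading monomials, bases and projective normality is developed in \cite{FFL4}.
Closest to our argument is the work of Makhlin \cite{Ma}, who obtains monomial bases of
$V_\CC(\lambda)$ in type ${\tt A}$ from leading terms of minors and a dimension count,
and its extension to type ${\tt C}$ by Makedonskyi and Makhlin \cite{MM}, which uses
pipe dreams and an intermediate degeneration. Our contribution is to make such a count
on the Demazure side. There the action is commutative, one weight serves for both types,
and the whole theorem follows. We do not reprove the description of the annihilator of
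the cyclic vector, which \cite{CLL} obtain as a by-product of their method.

\section{The commutative unipotent subgroup}\label{setup}
Write $\bar i=n+1-i$, and let $E_{pq}$ be the matrix units. In type ${\tt C}$ the group
$G$ preserves the alternating form with antidiagonal Gram matrix and
$\langle e_i,e_{\bar i}\rangle=1$ for $i\le m$, and likewise for $\tilde G$. Borel
subgroups are upper triangular. We index the positive roots of $G$ by the set
$$
R=\{(i,j)\mid 1\le i<j\le n\},\quad\text{with the extra condition $j\le\bar i$ in
type ${\tt C}$.}
$$
In type ${\tt A}$, and for $j=\bar i$ in type ${\tt C}$, put $f_{ij}=E_{ji}$. In the
remaining cases put $f_{ij}=E_{ji}-E_{\bar i\bar j}$ if $j\le m$, and
$f_{ij}=E_{ji}+E_{\bar i\bar j}$ if $j>m$. These are the Chevalley basis elements of
$\mathfrak n^-$. Let $\eta(f_{ij})$ be the matrix $f_{ij}$ with the minus sign, if there
is one, changed to a plus. Thus $\eta$ is the identity in type ${\tt A}$, and in type
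${\tt C}$ it does not alter the first $m$ columns. The matrices
$$
\tf_\alpha=\begin{pmatrix}0&\eta(f_\alpha)\\0&0\end{pmatrix},\qquad \alpha\in R,
$$
are commuting Chevalley root vectors in $\tilde{\mathfrak b}$. Their span is $\na$, and
the product of their root subgroups is $N^{-,a}\subset\tilde B$. The generic element of
this group is $\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$, where
$Y=\sum_\alpha x_\alpha\eta(f_\alpha)$ and the $x_\alpha$ are variables. For $i<j$ we have
\begin{equation}\label{Y}
Y_{ji}=x_{ij}\ \text{ if }(i,j)\in R,\qquad
Y_{ji}=x_{\bar j\bar i}\ \text{ otherwise.}
\end{equation}

We recall the integral forms; see \cite[II.1]{J} and \cite[\S2]{FFL3}. Fix an order on
$R$. For $s\in\ZZ_{\ge0}^R$ put $|s|=\sum s_\alpha$ and
$f^{(s)}=\prod f_\alpha^{s_\alpha}/s_\alpha!$, and define $\tf^{(s)}$ in the same way.
The Weyl module is $V_\ZZ(\lambda)=U_\ZZ(\mathfrak n^-)v_\lambda\subset V_\CC(\lambda)$,
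and $V_K(\lambda)=V_\ZZ(\lambda)\otimes K$. The $d$-th step $F_d$ of the PBW filtration
is spanned by the $f^{(s)}v_\lambda$ with $|s|\le d$, and
$V^a_K(\lambda)=\bigoplus_d F_d/F_{d-1}$. This is a module over the divided power algebra
$\operatorname{gr}U_K(\mathfrak n^-)$, which we identify with the hyperalgebra
$S^\bullet_K(\na)$ of $N^{-,a}$ by $f^{(s)}\mapsto\tf^{(s)}$. The generic element of
$N^{-,a}$ acts as $\sum_s x^s\tf^{(s)}$.

The Demazure module is
$\tilde V_K(\mu)_\tau=U_K(\tilde{\mathfrak b})v_\tau\subseteq\tilde V_K(\mu)$, where
$v_\tau$ is the extremal vector of weight $\tau\mu$. The schemes
$\mathcal F^a_K(\lambda)$ and $X_K(\tau)$ are the closures of the orbits
$N^{-,a}[v_\lambda]$ and $\tilde B[v_\tau]$, that is, the scheme-theoretic images of the
orbit maps. The line bundle $\mathcal L_\mu$ is the restriction of $\mathcal O(1)$.

\section{The Schubert variety $X(\tau)$}
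Write $\lambda=\sum\lambda_i\epsilon_i$, with $\lambda_n=0$ in type ${\tt A}$. For
$1\le r\le\lambda_1$ let $k_r=\#\{i\mid\lambda_i\ge r\}$, so that
$\lambda=\sum_r\omega_{k_r}$. In type ${\tt C}$ we have $k_r\le m$. Put
$$
M=\bigotimes_r\Lambda^{k_r}\ZZ^n,\qquad \tilde M=\bigotimes_r\Lambda^{2k_r}\ZZ^{2n}.
$$
The vector $v_\lambda=\bigotimes_r e_1\wedge\dots\wedge e_{k_r}$ is a highest weight
vector of weight $\lambda$, so it generates a copy of $V_\ZZ(\lambda)$ in $M$. In the
same way $\tilde V_\ZZ(\Psi(\lambda))\subseteq\tilde M$, and by \eqref{psitau} we may take
$$
v_\tau=\bigotimes_r e_1\wedge\dots\wedge e_{k_r}\wedge e_{n+1}\wedge\dots\wedge e_{n+k_r}.
$$
We abbreviate $D_K=\tilde V_K(\Psi(\lambda))_\tau$.

\begin{lem}\label{orbit}
We have $D_K=S^\bullet_K(\na)v_\tau$, and $X_K(\tau)$ is the closure of
$N^{-,a}[v_\tau]$.
\end{lem}
\begin{proof}
A positive root vector of $\tilde G$ outside $\na$ is a combination of matrix units
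$E_{pq}$ with $p<q$ and with $(p,q)$ not of the form $(j,n+i)$, $i<j\le n$. For such a
pair, if $q$ lies in $\{1,\dots,k,n+1,\dots,n+k\}$, then so does $p$. Hence this root
vector kills $v_\tau$. So do its divided powers, and its root subgroup fixes $v_\tau$.
Now order the positive roots so that those of $\na$ come first, both in the PBW basis of
$U_K(\tilde{\mathfrak b})$ and in the decomposition of $\tilde B$ into root subgroups and
the torus.
\end{proof}

\section{The fundamental representations}
Let $\omega_k$ be a fundamental weight of $G$. Grade $\Lambda^k\ZZ^n$ by giving $e_i$
degree $0$ for $i\le k$ and degree $1$ for $i>k$. Define $\iota_k:\ZZ^n\to\ZZ^{2n}$ by
$\iota_k(e_i)=e_{n+i}$ for $i\le k$ and $\iota_k(e_i)=e_i$ for $i>k$. The map
\begin{equation}\label{embed}
u_1\wedge\dots\wedge u_k\longmapsto
e_1\wedge\dots\wedge e_k\wedge\iota_k(u_1)\wedge\dots\wedge\iota_k(u_k)
\end{equation}
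sends distinct basis vectors to distinct basis vectors, up to sign. We use it to regard
$\Lambda^k\ZZ^n$ as a direct summand of $\Lambda^{2k}\ZZ^{2n}$.

\begin{lem}\label{fund}
The operator $\tf_\alpha$ preserves $\Lambda^k\ZZ^n$ and raises the degree by $1$, while
$f_\alpha-\tf_\alpha$ preserves the degree.
\end{lem}
\begin{proof}
Let $f'$ be the matrix obtained from $f_\alpha$ by keeping only the entries that lie in a
row $>k$ and a column $\le k$. It has degree $1$. Since $f_\alpha$ is lower triangular,
$f_\alpha-f'$ has degree $0$. The matrix $\tf_\alpha$ kills $e_1,\dots,e_n$, and $\eta$
does not alter the first $k$ columns. Hence
$\tf_\alpha\iota_k(e_i)\equiv\iota_k(f'e_i)$ modulo $e_1,\dots,e_k$ for all $i$. By
\eqref{embed}, $\tf_\alpha$ acts on $\Lambda^k\ZZ^n$ as $f'$.
\end{proof}

Taking tensor products, we regard $M$ as a graded direct summand of $\tilde M$. Then
$v_\lambda$ and $v_\tau$ become the same vector $v$, of degree $0$, and Lemma~\ref{fund}
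holds for $M$. So $V_\ZZ(\lambda)$ and $D_\ZZ$ both lie in $M$.

\begin{prop}\label{surj}
We have $F_d\subseteq M_{\le d}$. Sending the class of $y\in F_d$ to the degree $d$
component of $y$ defines a surjection of $S^\bullet_\ZZ(\na)$-modules
$$\pi:V^a_\ZZ(\lambda)\longrightarrow D_\ZZ.$$
The degree $|s|$ component of $f^{(s)}v$ is $\tf^{(s)}v$.
\end{prop}
\begin{proof}
Let $y\in M_{\le d}$ have degree $d$ component $y_d$. Write
$f_\alpha=\tf_\alpha+(f_\alpha-\tf_\alpha)$ and expand $f^{(s)}$ over $\mathbb Q$. By
Lemma~\ref{fund}, $f^{(s)}y$ lies in $M_{\le d+|s|}$ and its component of degree $d+|s|$
is $\tf^{(s)}y_d$. Thus $F_d\subseteq M_{\le d}$, and $\pi$ is a well defined module
homomorphism with $\pi(v)=v$. Its image is $D_\ZZ$ by Lemma~\ref{orbit}.
\end{proof}

\section{The general case}
\subsection{}
The following is a more precise form of part {\it i)} of the theorem.

\begin{thm}\label{modules}
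The map $\pi$ is an isomorphism. The $F_d$ are direct summands of $V_\ZZ(\lambda)$, and
$D_\ZZ$ is a direct summand of $\tilde M$. Consequently $V^a_\ZZ(\lambda)$ is free, and
$$V_K^a(\lambda)=V^a_\ZZ(\lambda)\otimes K\simeq D_\ZZ\otimes K=D_K.$$
\end{thm}

The proof is in Section~\ref{proof}. To prepare it, we attach to each Gelfand--Tsetlin
pattern first an exponent and then a linear form on $M$.

\subsection{Patterns}
Let $P$ be the union of $R$ and the set of pairs $(i,i)$, where $1\le i\le n$ in type
${\tt A}$ and $1\le i\le m$ in type ${\tt C}$. Order $P$ by $(i,j)\le(i',j')$ if
$i\le i'$ and $j\le j'$.

\begin{defn}
A \emph{pattern of shape $\lambda$} is an order reversing map $g:P\to\ZZ_{\ge0}$ with
$g(i,i)=\lambda_i$. We denote the set of these by $\Gamma(\lambda)$.
\end{defn}

The condition says that the rows $(g(i,i+d))_i$, $d=0,1,\dots,n-1$, interlace. Their
lengths are $n,n-1,\dots,1$ in type ${\tt A}$ and $m,m,m-1,m-1,\dots,1,1$ in type
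${\tt C}$. So these are the usual Gelfand--Tsetlin patterns and their symplectic
analogues. The classical branching rules for $GL_{n-1}\subset GL_n$ and
$Sp_{2m-2}\subset Sp_{2m}$ give
\begin{equation}\label{count}
\#\Gamma(\lambda)=\dim V_\CC(\lambda);
\end{equation}
see \cite{Z}, \cite[\S8.1]{GW}, or \cite[\S4]{ABS}. For $g\in\Gamma(\lambda)$ define
$s(g)\in\ZZ_{\ge0}^R$ by
\begin{equation}\label{transfer}
g(\alpha)=s(g)_\alpha+\max\{g(\beta)\mid\beta\in P,\ \beta>\alpha\}
\qquad(\alpha\in R),
\end{equation}
where $\max\emptyset=0$. Read from the top of $P$ downwards, this formula recovers $g$
from $\lambda$ and $s(g)$. So \emph{the map $g\mapsto s(g)$ is injective on
$\Gamma(\lambda)$.}

\subsection{Minors}
By \eqref{embed}, the generic element of $N^{-,a}$ sends $v$ to
\begin{equation}\label{generic}
u(x)=\sum_s x^s\,\tf^{(s)}v
=\bigotimes_r\ \bigwedge_{i\le k_r}\Big(e_i+\sum_{j>k_r}Y_{ji}e_j\Big)\in M\otimes\ZZ[x].
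\end{equation}
Let $Y^{[k]}$ be the block of $Y$ with rows $>k$ and columns $\le k$. Up to sign, the
coordinates of $u(x)$ in the standard basis of $M$ are exactly the products
$\prod_r\Delta_r$, where $\Delta_r$ is a minor of $Y^{[k_r]}$ of any size. The empty
minor $1$ is allowed.

Give $x_{ij}$ the weight $(j-i)^2$. Order monomials by weight, and break ties
lexicographically. This is a multiplicative well-ordering. Since
$\bar i-\bar j=j-i$, formula \eqref{Y} shows that in both types \emph{every entry
$Y_{ji}$ with $i<j$ is a variable of weight $(j-i)^2$.}

\begin{prop}\label{key}
For each $g\in\Gamma(\lambda)$ there is a linear form $\xi_g$ on $M$, equal up to sign to
a coordinate on $M_{|s(g)|}$, such that $p_g=\xi_g(u(x))$ has leading term $x^{s(g)}$.
\end{prop}
\begin{proof}
For $1\le r\le\lambda_1$ let $J_r=\{\alpha\in P\mid g(\alpha)\ge r\}$, and let $C_r$ be
the set of maximal elements of $J_r$ that belong to $R$. An element $\alpha\in R$ lies in
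$C_r$ exactly when $\max_{\beta>\alpha}g(\beta)<r\le g(\alpha)$. As
$g(\alpha)\le g(1,1)=\lambda_1$, this happens for $s(g)_\alpha$ values of $r$. Hence
\begin{equation}\label{levels}
x^{s(g)}=\prod_r\prod_{\alpha\in C_r}x_\alpha .
\end{equation}

Fix $r$ and put $k=k_r$. The pair $(i,i)$ is in $J_r$ if and only if $i\le k$. Let
$(i,j)\in C_r$. Then $(i,i)<(i,j)$ gives $i\le k$. Also $j>k$, because otherwise
$(i,j)<(k,k)\in J_r$. The elements of $C_r$ are pairwise incomparable, so we can list
them as $(i_1,j_1),\dots,(i_t,j_t)$ with
$$i_1<\dots<i_t\le k<j_t<\dots<j_1.$$
Let $\Delta_r$ be the minor of $Y^{[k]}$ on these rows and columns. Its term
$\pm\prod_c Y_{j_{\sigma(c)},i_c}$, for a permutation $\sigma$, has weight
$$\sum_c (i_c^2+j_c^2)-2\sum_c i_c\,j_{\sigma(c)}.$$
The $i_c$ increase strictly and the $j_c$ decrease strictly. By the rearrangement
inequality the weight is maximal for $\sigma=\mathrm{id}$ and for no other $\sigma$. So
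the leading term of $\Delta_r$ is $\pm\prod_{\alpha\in C_r}x_\alpha$.

By \eqref{levels}, the coordinate $\prod_r\Delta_r$ of $u(x)$ has leading term
$\pm x^{s(g)}$. It belongs to a basis vector of degree $\sum_r\#C_r=|s(g)|$. Take for
$\xi_g$ this coordinate function, with the appropriate sign.
\end{proof}

\begin{example}
For $Sp_4$ and $\lambda=\omega_2$ we have
$Y^{[2]}=\left(\begin{smallmatrix}x_{13}&x_{23}\\x_{14}&x_{13}\end{smallmatrix}\right)$.
The five patterns give $1$, $x_{13}$, $x_{14}$, $x_{23}$ and $x_{14}x_{23}-x_{13}^2$. The
two terms of the last polynomial have weights $10$ and $8$.
\end{example}

\subsection{Proof of Theorem~\ref{modules}}\label{proof}
For $h\in\Gamma(\lambda)$ put $b_h=f^{(s(h))}v\in V_\ZZ(\lambda)$ and
$\tilde b_h=\tf^{(s(h))}v\in D_\ZZ$. By \eqref{generic}, $\xi_g(\tilde b_h)$ is the
coefficient of $x^{s(h)}$ in $p_g$. The exponents $s(h)$ are distinct. So if we order the
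patterns by the monomials $x^{s(h)}$, Proposition~\ref{key} says that
\begin{equation}\label{matrix}
\text{the matrix }\big(\xi_g(\tilde b_h)\big)_{g,h\in\Gamma(\lambda)}
\text{ is unitriangular.}
\end{equation}
In particular the $\tilde b_h$ are linearly independent.

By Proposition~\ref{surj}, $\xi_g(b_h)$ is $0$ when $|s(h)|<|s(g)|$, and it is
$\xi_g(\tilde b_h)$ when $|s(h)|=|s(g)|$. Grouped by degree, the matrix $(\xi_g(b_h))$ is
therefore block triangular with unitriangular diagonal blocks. Hence
$\xi=(\xi_g):M\to\ZZ^{\Gamma(\lambda)}$ sends the $b_h$ to a basis. By \eqref{count},
$V_\ZZ(\lambda)$ is free of rank $\#\Gamma(\lambda)$. So the surjection
$\xi:V_\ZZ(\lambda)\to\ZZ^{\Gamma(\lambda)}$ is bijective, and the $b_h$ form a basis of
$V_\ZZ(\lambda)$.

Let $0\ne y=\sum c_hb_h\in F_d$, and let $e$ be the largest $|s(h)|$ with $c_h\neq0$. The
degree $e$ component of $y$ is $\sum_{|s(h)|=e}c_h\tilde b_h$, which is not zero. Since
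$F_d\subseteq M_{\le d}$, we get $e\le d$. Thus $F_d$ has the basis
$\{b_h\mid |s(h)|\le d\}$, and the classes of the $b_h$ form a basis of
$V^a_\ZZ(\lambda)$. The surjection $\pi$ sends this basis to the linearly independent
vectors $\tilde b_h$, so it is an isomorphism.

The $\tilde b_h$ are now a basis of $D_\ZZ$, and by \eqref{matrix} the restriction of
$\xi$ to $D_\ZZ$ is bijective. So $D_\ZZ$ is a direct summand of $M$, hence of $\tilde M$,
hence of $\tilde V_\ZZ(\Psi(\lambda))$. Finally, the PBW filtration and the Demazure module
over $K$ are by definition the images of $F_d\otimes K$ and $D_\ZZ\otimes K$. Direct
summands remain direct summands after base change, and the last assertion follows. \qed

\subsection{The degenerate flag scheme}
We turn to part {\it ii)}.

\begin{thm}\label{schemes}
The isomorphism $\pi$ identifies $\mathcal F^a_K(\lambda)$ with $X=X_K(\tau)$. The
restriction map $D_K^*\to H^0(X,\mathcal L_{\Psi(\lambda)})$ is an isomorphism of
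$S^\bullet_K(\na)$-modules, so
$H^0(X,\mathcal L_{\Psi(\lambda)})\simeq V^a_K(\lambda)^*$.
\end{thm}
\begin{proof}
The map $\pi$ is $N^{-,a}$-equivariant and sends $v_\lambda$ to $v_\tau$, so the first
claim follows from Lemma~\ref{orbit}. The restriction map is equivariant, and it remains
to show that it is bijective.

Let $A(\lambda)\subseteq K[x]$ be the span of the coordinates of $u(x)$. By
\eqref{matrix} the $\xi_g$ restrict to a basis of $D_K^*$. The polynomials $p_g$ have
distinct leading monomials, with coefficient $1$. So evaluation at $u(x)$ is an
isomorphism $D_K^*\to A(\lambda)$, and the leading exponents of the nonzero elements of
$A(\lambda)$ are the $s(g)$, $g\in\Gamma(\lambda)$. This holds for every dominant weight.
Moreover, by \eqref{generic}, the products of $q$ elements of $A(\lambda)$ span
$A(q\lambda)$.

The scheme $X$ is the scheme-theoretic image of the map
$\mathbb A^R_K\to\PP(D_K)$, $x\mapsto[u(x)]$. Pulling back sections therefore gives
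embeddings $H^0(X,\mathcal O(q))\subseteq K[x]$ that respect products. The restrictions
of the forms of degree $q$ make up the subspace $A(q\lambda)$. By Serre's vanishing
theorem \cite[III.5.2]{H}, applied to the ideal sheaf of $X$, we can fix $q\ge1$ with
$H^0(X,\mathcal O(q))=A(q\lambda)$.

Let $0\neq p\in H^0(X,\mathcal O(1))$ have leading term $cx^t$. Then
$p^q\in A(q\lambda)$, so $qt=s(g)$ for some $g\in\Gamma(q\lambda)$. The values
$g(i,i)=q\lambda_i$ are divisible by $q$. By descending induction in \eqref{transfer}, all
values of $g$ are divisible by $q$. Thus $h=g/q$ lies in $\Gamma(\lambda)$ and $s(h)=t$.
The section $p-cp_h$ is zero or has a smaller leading monomial than $p$. Induction on the
leading monomial gives $p\in A(\lambda)$, as required.
\end{proof}

This completes the proof of the theorem. As in \cite{CLL}, the known properties of
Schubert varieties \cite[Chapters 2 and 3]{BK} now pass to the degenerate flag variety.

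\begin{cor}
Over an algebraically closed field, $\mathcal F^a(\lambda)$ is projectively normal and has
rational singularities. In positive characteristic it is Frobenius split.
\end{cor}

\begin{rem}\label{dual}
In type ${\tt A}$ consider the automorphism $\theta$ of $\mathfrak{sl}_n$ given by
$E_{ji}\mapsto-E_{\bar i\bar j}$. It preserves the triangular decomposition, the Kostant
lattice and the PBW filtration, and twisting $V_K(\lambda^*)$ by $\theta$ gives
$V_K(\lambda)$. Identify $\mathfrak n^-$ with $\na$ by means of $\eta=\theta$ in place of
$\eta=\mathrm{id}$. This changes neither the subalgebra $\na$ nor the group $N^{-,a}$.
Theorems~\ref{modules} and \ref{schemes}, applied to $\lambda^*$, then give
$$
V^a_K(\lambda)\simeq\tilde V_K(\Psi(\lambda^*))_\tau,\qquad
\mathcal F^a_K(\lambda)\simeq X_K(\tau),\qquad
H^0(X_K(\tau),\mathcal L_{\Psi(\lambda^*)})\simeq V^a_K(\lambda)^*,
$$
which is the formulation in \cite{CLL}. The twist has to be understood there. Indeed, for
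$SL_3$ the element $f_{12}$ acts nontrivially on $V^a(\omega_1)$, whereas
$\tf_{12}=E_{24}$ kills the generator $e_1\wedge e_2\wedge e_4\wedge e_5$ of
$\tilde V(\Psi(\omega_1^*))_\tau$.
\end{rem}

\begin{rem}
By \cite{ABS}, the exponents $s(g)$ are the lattice points of the
Feigin--Fourier--Littelmann--Vinberg polytope. So Section~\ref{proof} also recovers the
monomial bases of \cite{FFL1,FFL2,FFL3}. Neither these bases nor the inequalities of the
polytope were used above.
\end{rem}

\begin{thebibliography}{FFFM}

\bibitem[ABS]{ABS} F.~Ardila, T.~Bliem, D.~Salazar, \emph{Gelfand--Tsetlin polytopes and
Feigin--Fourier--Littelmann--Vinberg polytopes as marked poset polytopes}, J. Combin.
Theory Ser. A 118 (2011), 2454--2462.

\bibitem[BF]{BF} G.~Balla, X.~Fang, \emph{Tropical symplectic flag varieties: a
Lie-theoretic approach}, arXiv:2302.10118.

\bibitem[BK]{BK} M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry and
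representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[CL]{CL} G.~Cerulli Irelli, M.~Lanini, \emph{Degenerate flag varieties of type A
and C are Schubert varieties}, Int. Math. Res. Not. (2015), 6353--6374.

\bibitem[CLL]{CLL} G.~Cerulli Irelli, M.~Lanini, P.~Littelmann, \emph{Degenerate flag
varieties and Schubert varieties: a characteristic free approach}, Pacific J. Math. 284
(2016), no.~2; arXiv:1502.04590.

\bibitem[Co]{Co} A.~Conca, \emph{Gr\"obner bases of ideals of minors of a symmetric
matrix}, J. Algebra 166 (1994), 406--421.

\bibitem[EFFS]{EFFS} S.~V.~Enugandla, X.~Fang, G.~Fourier, C.~Steinert, \emph{Dynkin
abelianisations of flag varieties}, arXiv:2404.05277.

\bibitem[F]{F} E.~Feigin, \emph{$\mathbb G_a^M$ degeneration of flag varieties}, Selecta
Math. (N.S.) 18 (2012), 513--537.

\bibitem[FFFM]{FFFM} X.~Fang, E.~Feigin, G.~Fourier, I.~Makhlin, \emph{Weighted PBW
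degenerations and tropical flag varieties}, arXiv:1711.00751.

\bibitem[FFL1]{FFL1} E.~Feigin, G.~Fourier, P.~Littelmann, \emph{PBW filtration and bases
for irreducible modules in type ${\tt A}_n$}, Transform. Groups 16 (2011), 71--89.

\bibitem[FFL2]{FFL2} E.~Feigin, G.~Fourier, P.~Littelmann, \emph{PBW filtration and bases
for symplectic Lie algebras}, Int. Math. Res. Not. (2011), 5760--5784.

\bibitem[FFL3]{FFL3} E.~Feigin, G.~Fourier, P.~Littelmann, \emph{PBW-filtration over $\ZZ$
and compatible bases for $V_\ZZ(\lambda)$ in type ${\tt A}_n$ and ${\tt C}_n$},
arXiv:1204.1854.

\bibitem[FFL4]{FFL4} E.~Feigin, G.~Fourier, P.~Littelmann, \emph{Favourable modules:
filtrations, polytopes, Newton--Okounkov bodies and flat degenerations}, Transform. Groups
22 (2017), 321--352.

\bibitem[GW]{GW} R.~Goodman, N.~Wallach, \emph{Symmetry, representations, and invariants},
Grad. Texts in Math. 255, Springer, 2009.

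\bibitem[H]{H} R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. 52,
Springer, 1977.

\bibitem[J]{J} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer.
Math. Soc., 2003.

\bibitem[Ma]{Ma} I.~Makhlin, \emph{Chain-order polytopes: toric degenerations, Young
tableaux and monomial bases}, arXiv:2211.03499.

\bibitem[MM]{MM} I.~Makedonskyi, I.~Makhlin, \emph{Poset polytopes and pipe dreams: types
C and B}, arXiv:2402.16207.

\bibitem[S]{S} R.~Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. 1 (1986),
9--23.

\bibitem[Z]{Z} D.~P.~Zhelobenko, \emph{The classical groups. Spectral analysis of their
finite-dimensional representations}, Russian Math. Surveys 17 (1962), no.~1, 1--94.

\end{thebibliography}
\end{document}
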